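\documentclass[pre,a4paper,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\fsk}{f_{\rm SK}}

\begin{document}
\title{\bf Metastable states of Ising spin glasses on arbitrary graphs:\\
locality and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Writing the mean number $\langle N_s\rangle$ of 1-spin-stable states of a
Gaussian Ising spin glass as an orthant probability, we prove that on an
arbitrary graph $\ln\langle N_s\rangle$ is a sum of local terms. Neighborhoods
of radius $R$ determine these terms with an explicit error which decays as
$(2/\pi)^{R/2}$. On every $K$-regular graph the growth rate of
$\langle N_s\rangle$ is at least that of the SK model, and the excess is given
by a spectral determinant up to $O(K^{-2})$, uniformly in the graph. For all
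sufficiently large $K$ we find the extremal $K$-regular graphs exactly: the rate
is smallest for the complete graph and largest for the complete bipartite graph.
\end{abstract}

\maketitle

\section{Introduction}
A rapidly cooled spin glass ends up in one of many local minima of its energy.
The mean number of these metastable states usually behaves as
$\langle N_s\rangle\sim e^{Nf_*}$ for a system of $N$ spins, and the rate $f_*$
measures how rugged the landscape is. For Gaussian couplings $f_*$ is known
exactly for the Sherrington-Kirkpatrick (SK) model \cite{tanaka,bray,dedominicis}
and for the chain \cite{li,derrida}. For couplings $\pm1$ it is known on random
regular graphs \cite{dean}. For lattices of coordination number $K$ there is a
formal expansion in $1/K$ \cite{tanaka,bray81}. Rigorous results cover the SK
model \cite{addario}, a broad class of other mean-field models \cite{mckenna},
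and approximately stable states on Erd\H{o}s-R\'enyi graphs \cite{dandi}.

The work closest to ours is that of Waclaw and Burda \cite{wb}, who estimated
$f_*$ on general graphs by summing Feynman diagrams and extrapolating the series.
Their value for the cubic lattice agrees with later Monte Carlo data
\cite{schnabel}. From the numbers they inferred that $f_*$ is governed by the
local structure of the graph, and mostly by its degree. Convergence of the series
was not proved and the error bars were empirical. To our knowledge neither of the
two observations has been proved since.

In this paper we prove both in a quantitative form. We first replace the
diagrammatic series by an expansion in the radius of a neighborhood, which
converges exponentially fast on every graph, Eq.~(\ref{local}). For regular
graphs we then show that the SK value is a lower bound, Eq.~(\ref{skbound}), and
that the dependence on the topology is given to order $1/K$ by a determinant,
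Eq.~(\ref{detformula}). The error term in this formula changes so slowly with the
graph that, for large $K$, we can identify the graphs with the fewest and with
the most metastable states, Eq.~(\ref{extremal}).

\section{Derivation of the local expansion}
Spins $\sigma_i=\pm1$ are placed on the nodes $i=1,\dots,N$ of a simple graph
with adjacency matrix $\A$ and degrees $k_i\ge1$. Their energy is
\begin{equation}
 E=-\sum_{i>j}A_{ij}J_{ij}\sigma_i\sigma_j ,
\end{equation}
with independent standard Gaussian couplings $J_{ij}=J_{ji}$. We denote by $N_s$
the number of configurations in which every single flip raises $E$. The
substitution $J_{ij}\to\sigma_i\sigma_jJ_{ij}$ shows that all $2^N$
configurations have the same probability of being stable. The normalized fields
of the all-plus configuration, $h_j=k_j^{-1/2}\sum_lA_{jl}J_{jl}$, have
covariance $I+M$, where
\begin{equation}
 M_{jl}=A_{jl}/\sqrt{k_jk_l},\qquad \|M\|\le1 .
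\end{equation}
For a set of nodes $S$ let $P(S)$ be the probability that $h_j>0$ for all
$j\in S$. Then $\langle N_s\rangle=2^NP(\{1,\dots,N\})$. We write
\begin{equation}
 f=\frac1N\ln\langle N_s\rangle ,
\end{equation}
and keep the symbol $f_*$ for its limit as $N\to\infty$.

We shall often use the standard normal distribution function $\Phi$ and the
functions
\begin{equation}
 \lambda=\Phi'/\Phi,\qquad \chi(z)=-\lambda'(z)=\lambda(z)[\lambda(z)+z].
\end{equation}
It is known that $0<\chi<1$ and that $\chi$ is decreasing \cite{sampford}. At the
origin $\lambda(0)^2=\chi(0)=2/\pi$.

The numbering of the nodes is arbitrary. Let $S_i=\{1,\dots,i\}$, and let
$S_{i,R}$ consist of those nodes of $S_i$ whose graph distance from $i$ is at
most $R$. As in the sequential cavity method \cite{gamarnik}, define
\begin{equation}
 \varphi_i=\ln\frac{2P(S_i)}{P(S_i\setminus i)},\qquad
 \varphi_{i,R}=\ln\frac{2P(S_{i,R})}{P(S_{i,R}\setminus i)} .
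\end{equation}
The $\varphi_i$ add up to $\ln\langle N_s\rangle$, while $\varphi_{i,R}$ involves
only a neighborhood of $i$. Our first result is that both numbers lie in
$[0,\ln2]$ and that, for every graph, every node and every $R\ge1$,
\begin{equation}
 |\varphi_i-\varphi_{i,R}|\le\sqrt{\frac{k_i}{k_{\min}}}
 \left(\frac2\pi\right)^{\lceil R/2\rceil}, \label{local}
\end{equation}
where $k_{\min}$ is the smallest degree. On a bipartite graph we have in addition
\begin{equation}
 (-1)^R(\varphi_i-\varphi_{i,R})\ge0 . \label{sign}
\end{equation}

The proof uses a random walk representation of the kind introduced for convex
potentials in Refs.~\cite{helffer,funaki}. A perturbation travels along a single
path, as it does in a coupling of Chen and Gu for discrete edge models
\cite{chengu}. What is special here is that the constraints of the neighbors
always push a field away from zero, and this lets us bound the walk by
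independent one-spin problems. We proceed in five steps.

(A) \emph{Soft constraints.} Fix $i$, $\epsilon>0$ and $x\ge0$. Put
$u_j=h_j+x_j$, where $x_i=x$ and $x_j=0$ for $j\ne i$. For $S\ni i$ define
\begin{equation}
 m^S(x)=\frac{\partial}{\partial x}\ln\Big\langle\prod_{j\in S}
 \Phi(u_j/\epsilon)\Big\rangle . \label{soft}
\end{equation}
The factor with $j=i$ tends to one for $x\to\infty$, so
\begin{equation}
 \ln\frac{2P(S)}{P(S\setminus i)}=\ln2-\lim_{\epsilon\to0}\int_0^\infty
 m^S(x)\,\dd x . \label{integral}
\end{equation}
Let $r(u)=\lambda(u/\epsilon)/\epsilon$ and $w=-r'$. Both functions are positive
and decreasing, and $w<\epsilon^{-2}$. The quantity $m^S$ is the mean of $r(u_i)$
when the law of the couplings is weighted by the product in Eq.~(\ref{soft}). For
$S=\{i\}$ it equals
\begin{equation}
 \tilde m(x)=\lambda(x/s)/s,\qquad s=\sqrt{1+\epsilon^2}.
\end{equation}

(B) \emph{Langevin dynamics.} The weighted law is stationary for the equations,
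one for each link,
\begin{equation}
 \dd J_{jl}=\Big(\frac{r_j}{\sqrt{k_j}}+\frac{r_l}{\sqrt{k_l}}-J_{jl}\Big)
 \dd\tau+\sqrt2\,\dd\beta_{jl}.
\end{equation}
Here $r_j=r(u_j)$ for $j\in S$ and $r_j=0$ otherwise, and the $\beta_{jl}$ are
independent Brownian motions. The drift is Lipschitz and is the gradient of a
uniformly concave function, so two solutions with the same noise approach each
other at least as fast as $e^{-\tau}$. Starting at $\tau=-\infty$ we obtain a
stationary solution which is a function of the noise. All processes below are
built in this way from the same noise, so they are jointly stationary. Their mean
is denoted by $\E$. The fields obey
\begin{equation}
 \dd u_j=\Big(x_j-u_j+r_j+\sum_lM_{jl}r_l\Big)\dd\tau+\sqrt2\,\dd\omega_j ,
 \label{langevin}
\end{equation}
where $\omega_j=k_j^{-1/2}\sum_lA_{jl}\beta_{jl}$ is a standard Brownian motion.

For $j\in S$ let $\tilde u_j$ be the stationary solution of Eq.~(\ref{langevin})
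without the sum over $l$. It depends only on $\omega_j$. Therefore the processes
$\tilde u_j$ at pairwise non-adjacent nodes are independent. The difference
$y=u_j-\tilde u_j$ solves an equation $\dot y=-(1+W)y+\psi$, where $W\ge0$ is a
difference quotient of $-r$ and $\psi=\sum_lM_{jl}r_l\ge0$. A stationary solution
of such an equation is
\begin{equation}
 y(\tau)=\int_{-\infty}^\tau e^{-\int_{\tau'}^\tau(1+W)}\psi(\tau')\,\dd\tau' .
 \label{duhamel}
\end{equation}
Hence $u_j\ge\tilde u_j$ at all times. In particular $0\le m^S\le\tilde m$. Since
$\int_0^\infty\tilde m\,\dd x=\ln2$, the expression (\ref{integral}) lies in
$[0,\ln2]$.

(C) \emph{Sum over walks.} Now compare $S=S_i$ with $S'=S_{i,R}$, marking the
second system by a prime. Let $\rho_j=r_j-r_j'$, so that
$m^S-m^{S'}=\E\rho_i$. We have $\rho_j=0$ outside $S$, and
$0\le\rho_j\le r(\tilde u_j)$ on $S\setminus S'$. On $S'$ we can write
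$\rho_j=-W_j(u_j-u_j')$ with
\begin{equation}
 0\le W_j\le w(\tilde u_j), \label{rates}
\end{equation}
because $u_j,u_j'\ge\tilde u_j$ and $w$ is decreasing. Equations (\ref{langevin})
and (\ref{duhamel}) then give $\rho_j=-Q_j\sum_lM_{jl}\rho_l$ for $j\in S'$, where
\begin{equation}
 Q_j\psi(\tau)=\int_{-\infty}^\tau W_j(\tau)\,
 e^{-\int_{\tau'}^\tau(1+W_j)}\psi(\tau')\,\dd\tau' .
\end{equation}
The kernel of $Q_j$ is $e^{-(\tau-\tau')}$ times the probability density that a
Poisson clock of rate $W_j$, started at $\tau'$, first rings at $\tau$. Shifting
time by $\tau'$ in the average, we get for any jointly stationary $\psi$
\begin{equation}
 \E\,Q_{j_0}\cdots Q_{j_{n-1}}\psi=\E\big[\psi(0)\,e^{-T}\big]. \label{clocks}
\end{equation}
Here $T$ is the time needed to wait, starting from time zero, for a ring at
$j_{n-1}$, then for a ring at $j_{n-2}$, and so on down to $j_0$. Given the
noise, these $n$ clocks are independent.

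As the rates are below $\epsilon^{-2}$, Eq.~(\ref{clocks}) implies
$\E|Q_j\psi|\le(1+\epsilon^2)^{-1}\E|\psi|$. Together with $\|M\|\le1$ this
allows us to iterate the equation for $\rho$ indefinitely:
\begin{equation}
 m^S-m^{S'}=\sum_\gamma(-1)^nM_\gamma\,\E\big[\rho_{j_n}(0)\,e^{-T}\big].
 \label{walks}
\end{equation}
The sum runs over the walks $\gamma=(j_0=i,j_1,\dots,j_n)$ which stay in $S'$
until they step into $S\setminus S'$, and $M_\gamma=\prod_aM_{j_aj_{a+1}}$. The
last node is at distance $R+1$ from $i$. On a bipartite graph all terms thus have
the sign $(-1)^{R+1}$, and Eq.~(\ref{sign}) follows from Eq.~(\ref{integral}).

(D) \emph{Independent clocks.} The time $T$ can only become shorter if we raise
the rates or skip some of the clocks. We raise the rates to $w(\tilde u_j)$, using
Eq.~(\ref{rates}), and keep only the clocks at the first visits of $\gamma$ to the
distances $0,2,\dots,2\lceil R/2\rceil-2$ from $i$. These nodes and $j_n$ are
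pairwise non-adjacent. The remaining clocks are therefore independent stationary
point processes, independent also of $\tilde u_{j_n}$, and the average
factorizes.

For one such clock $\E e^{-T}=-\tilde m'(x_j)$. Indeed, by Eq.~(\ref{duhamel}) the
derivative of $r(\tilde u_j)$ with respect to $x_j$ is $-Q_j1$, taken with the rate
$w(\tilde u_j)$, while $\E r(\tilde u_j)=\tilde m(x_j)$. Since
$-\tilde m'(0)\le2/\pi$, we obtain
\begin{equation}
 \E\big[\rho_{j_n}(0)e^{-T}\big]\le-\tilde m'(x)\,\tilde m(0)
 \left(\frac2\pi\right)^{\lceil R/2\rceil-1}.
\end{equation}
The integral of the right-hand side over $x\ge0$ is at most
$(2/\pi)^{\lceil R/2\rceil}$, because $\tilde m(0)^2\le2/\pi$.

(E) \emph{Summation.} The weight $M_\gamma$ is $(k_i/k_{j_n})^{1/2}$ times the
probability that the simple random walk from $i$ begins with $\gamma$. The walks in
Eq.~(\ref{walks}) end at their first exit from $S'$, so these events are
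disjoint and $\sum_\gamma M_\gamma\le(k_i/k_{\min})^{1/2}$. No bound depends on
$\epsilon$, and Eq.~(\ref{local}) is proved.

\section{A few examples}
Take first a periodic $d$-dimensional lattice of even side, with the nodes in
lexicographic order. For all but a vanishing fraction of the nodes $\varphi_{i,R}$
has the same value, which we call $\varphi^{(R)}$. By Eqs.~(\ref{local}) and
(\ref{sign}) the limit $f_*$ exists and
\begin{equation}
 \varphi^{(2n)}\le f_*\le\varphi^{(2n-1)},\qquad n=1,2,\dots
\end{equation}
Each bound is within $(2/\pi)^n$ of $f_*$, in every dimension. For $d=1$ the
probabilities $P(S)$ of one, two and three consecutive nodes are $1/2$, $1/3$ and
$5/24$. The first pair of bounds is $\ln(5/4)\le f_*\le\ln(4/3)$, in agreement with
the exact value $\ln(4/\pi)$ \cite{li,derrida}.

Next consider any sequence of graphs which converges locally in the sense of
Benjamini and Schramm \cite{bs}. This means that for each radius the ball around a
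random node has a limiting probability distribution. Let us average
$\varphi_{i,R}$ over all numberings of the nodes. The result is a bounded function
of the ball of radius $R+1$ around $i$, so its mean over $i$ converges along the
sequence. This mean differs from $f$ by at most
\begin{equation}
 \frac1N\sum_i\min\Big\{\ln2,\ \sqrt{k_i}\,(2/\pi)^{R/2}\Big\},
\end{equation}
which tends to zero with $R$, uniformly along the sequence, because the degree
distribution converges. Thus $f_*$ exists and depends only on the local limit. No
moment condition on the degrees is needed, so scale-free graphs are included. In
particular, random $K$-regular graphs have the same $f_*$ as any $K$-regular graphs
of growing girth. This justifies their replacement by a Cayley tree in
Ref.~\cite{wb}.

Finite rings show which way short loops act. In the variables $z=2\Phi(J)-1$ the
transfer operator has the step-function kernel $\theta(z+z')$ on $[-1,1]$. Its
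eigenfunctions are $\cos\omega z+\sin\omega z$ with $\omega=\pi(4n+1)/4$,
$n\in\mathbb Z$, and the eigenvalues are $1/\omega$. Hence
\begin{equation}
 \langle N_s\rangle=\left(\frac4\pi\right)^N\sum_{n\in\mathbb Z}(4n+1)^{-N}.
\end{equation}
For odd $N\ge3$ the sum is less than one and is smallest at $N=3$. For even $N\ge4$
it exceeds one and is largest at $N=4$. Among all 2-regular graphs $f$ is therefore
minimal for the triangle, where $\langle N_s\rangle=2$, and maximal for the square,
where $\langle N_s\rangle=8/3$. In Sec.~VI we shall find the analogue of this for
large degree.

\section{The SK model as a lower bound}
For complete graphs $f$ tends to \cite{tanaka,bray,addario}
\begin{equation}
 \fsk=\ln[2\Phi(t)]-t^2/2=0.199228\ldots,
\end{equation}
where $t\approx0.50605$ solves $t=\lambda(t)$. We shall show that for every regular
graph, of any degree and size,
\begin{equation}
 f\ge\fsk . \label{skbound}
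\end{equation}
Regularity cannot be dropped, since a star has $N_s=2$.

For a Gaussian vector $X$ with mean $\mu$ and positive definite covariance $\Sigma$
let $U$ be the logarithm of the probability that all $X_i>0$, and let
\begin{equation}
 m_i=\frac{\partial U}{\partial\mu_i},\qquad
 G_{ij}=-\frac{\partial^2U}{\partial\mu_i\partial\mu_j}. \label{mG}
\end{equation}
Following Ref.~\cite{wb} we introduce a parameter $0<g<1$ and take $\Sigma=I+gM$.
Let all $\mu_i$ be equal to $x\ge0$. In Appendix A we prove an exact inequality,
which in this case reads
\begin{equation}
 0\le m_i\le\lambda\Big(x+g\sum_jM_{ij}m_j\Big). \label{mf}
\end{equation}
Let $\bar m(x)$ be the unique solution of $\bar m=\lambda(x+g\bar m)$, and denote by
$e_i^\pm$ the positive and negative parts of $m_i-\bar m$. On a regular graph the
rows and columns of $M$ sum to one. On $[0,\infty)$ the function $\lambda$ decreases
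with slope at most $2/\pi$ in modulus, so Eq.~(\ref{mf}) gives
$e_i^+\le(2/\pi)\sum_jM_{ij}e_j^-$. Summing over $i$ we find
$\sum_im_i\le N\bar m$.

Now $U$ vanishes as $x\to\infty$ and $\dd U/\dd x=\sum_im_i$. The function
$\ln\Phi(x+g\bar m)-g\bar m^2/2$ also vanishes at infinity, and its derivative is
$\bar m$. At $x=0$ we thus have
\begin{equation}
 U/N\ge\ln\Phi(g\bar m)-g\bar m^2/2 .
\end{equation}
The orthant probability is continuous at $g=1$, even if $I+M$ is singular, because
each $X_i$ has unit variance. Letting $g\to1$ we obtain Eq.~(\ref{skbound}).

\section{$K$-regular graphs}
We now ask by how much $f$ exceeds $\fsk$. From here on $C$ and the constants in
$O(\cdot)$ are absolute: they do not depend on $K$, $N$, $g$ or the graph. Put
\begin{equation}
 c=\chi(t)=2t^2\approx0.5122 .
\end{equation}

It is useful to allow weighted graphs. Let $\mathcal M_K$ be the convex set of
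symmetric $N\times N$ matrices with zero diagonal, entries in $[0,1/K]$ and unit row
sums. For $M\in\mathcal M_K$ let $F(M)=N\ln2+U$, with $\mu=0$ and $\Sigma=I+M$. This
is finite by the argument of Sec.~IV, and $F(\A/K)=\ln\langle N_s\rangle$. Define the
remainder
\begin{equation}
 \mathcal R(M)=F(M)+\tfrac12\ln\det(I+cM).
\end{equation}
The key estimate is that, for $K$ larger than an absolute constant and all
$M,M'\in\mathcal M_K$,
\begin{equation}
 |\mathcal R(M)-\mathcal R(M')|\le\frac{C}{K^2}\sum_{i,j}|M_{ij}-M'_{ij}| .
 \label{lip}
\end{equation}

To derive it, take $\mu=0$ and $\Sigma=I+gM$ with $0<g<1$, and let
\begin{equation}
 \bar m=\lambda(g\bar m),\quad \bar c=\chi(g\bar m),\quad
 \bar G=\bar c\,(I+\bar cgM)^{-1}. \label{bars}
\end{equation}
In Appendix B we prove that for all $M\in\mathcal M_K$ and $i\ne j$
\begin{equation}
 m_i=\bar m+O(K^{-1}),\qquad G_{ij}=\bar G_{ij}+O(K^{-2}). \label{cavity}
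\end{equation}
We apply this along the segment $M_\alpha=M+\alpha\Delta$, where $\Delta=M'-M$ and
$0\le\alpha\le1$. The heat equation for the Gaussian density \cite{plackett} gives
\begin{equation}
 \frac{\dd U}{\dd\alpha}=\frac g2\sum_{i\ne j}\Delta_{ij}(m_im_j-G_{ij}).
\end{equation}
The rows and columns of $\Delta$ sum to zero, so $m_im_j$ can be replaced by
$(m_i-\bar m)(m_j-\bar m)=O(K^{-2})$. Moreover
\begin{equation}
 g\tr\Delta\bar G=\frac{\dd}{\dd\alpha}\ln\det(I+\bar cgM_\alpha).
\end{equation}
We integrate over $\alpha$ and let $g\to1$, so that $\bar c\to c$. This proves
Eq.~(\ref{lip}).

As a first application let $M$ describe $n$ disjoint copies of a given $K$-regular
graph, and let $M'$ describe the complete graph on the same $nN$ nodes. The sum in
Eq.~(\ref{lip}) is at most $2nN$. For $n\to\infty$ we have $F(M')/(nN)\to\fsk$, while
$\ln\det(I+cM')$ stays bounded. Hence every $K$-regular graph satisfies
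\begin{equation}
 f=\fsk-\frac1{2N}\ln\det\Big(I+\frac cK\A\Big)+O(K^{-2}). \label{detformula}
\end{equation}
Small values of $K$ are covered by enlarging the constant, since all terms are
bounded.

Let $q_n=N^{-1}\tr M^n$ be the mean probability that a random walk is back at its
origin after $n$ steps. We have $q_1=0$ and $q_2=1/K$, and Eq.~(\ref{detformula})
becomes
\begin{equation}
 f=\fsk+\frac{t^4}{K}+\sum_{n\ge3}\frac{(-c)^n}{2n}\,q_n+O(K^{-2}). \label{loops}
\end{equation}
To this order odd loops lower $f$ and even loops raise it. The determinant is what a
formal one-loop expansion around the SK saddle point would suggest. The point of
Eqs.~(\ref{lip}) and (\ref{detformula}) is the control of the remainder.

For hypercubic lattices, Cayley trees and the ladders of Ref.~\cite{wb} the odd $q_n$
vanish. Two nodes have at most two common neighbors there, so the even $q_n$ with
$n\ge4$ obey $q_n\le q_4\le3/K^2$. Thus
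\begin{equation}
 f_*=\fsk+t^4/K+O(K^{-2}),\qquad t^4\approx0.0656 .
\end{equation}
This proves the first correction of the formal expansion \cite{tanaka,bray81}, and
explains why the three families give such close values in Ref.~\cite{wb}. On general
regular graphs all $q_n$ can be of order $1/K$, and the coefficient changes, see
Table~\ref{results}.

\begin{table}[ht]
\begin{tabular}{l|c|c}
\hline
Graph & $a$ & value \\
\hline
complete graph & $[c-\ln(1+c)]/2$ & 0.0493 \\
\hline
random regular graph & $c^2/4$ & 0.0656 \\
hypercubic lattice, ladder & $c^2/4$ & 0.0656 \\
\hline
complete bipartite graph & $-\ln(1-c^2)/4$ & 0.0761 \\
\hline
\end{tabular}
\caption{\label{results}The coefficient $a$ in $f=\fsk+a/K+O(K^{-2})$, from
Eq.~(\ref{detformula}). The middle rows refer to the limit $N\to\infty$. For large $K$
every $K$-regular graph lies between the first and the last row.}
\end{table}

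\section{Complete and complete bipartite graphs}
Let $f_{\rm c}$ be the value of $f$ for the complete graph on $K+1$ nodes, and
$f_{\rm b}$ its value for the complete bipartite graph with $K$ nodes on each side.
These two graphs are known to be extremal among regular graphs in several counting
problems, for instance for independent sets \cite{zhao}. We shall prove that there is
a constant $K_0$ such that every $K$-regular graph with $K\ge K_0$ satisfies
\begin{equation}
 f_{\rm c}+\frac{\delta_{\rm c}}{200}\le f\le f_{\rm b}-\frac{\delta_{\rm b}}{200},
 \label{extremal}
\end{equation}
where
\begin{align}
 \delta_{\rm c}&=N^{-1}\tr\big[(M+I/K)^2(I-M)\big],\\
 \delta_{\rm b}&=q_3+q_2-q_4 .
\end{align}
Both numbers are non-negative, since $\|M\|\le1$ and $q_3\ge0$. Appendix C shows that
they vanish only for disjoint unions of complete and of complete bipartite graphs,
respectively. These unions are therefore the only extremal graphs.

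Equation (\ref{detformula}) is not enough for this, because a graph may be so close to
an extremal one that $\delta$ is much smaller than $K^{-2}$. We use Eq.~(\ref{lip})
instead. Taking disjoint copies changes neither $f$ nor $\delta$, so we may assume that
$K+1$ and $2K$ divide $N$. In Appendix C we construct, on the same nodes, a union of
complete graphs (for $\delta=\delta_{\rm c}$) or of complete bipartite graphs (for
$\delta=\delta_{\rm b}$) of degree $K$, whose matrix $M'$ obeys
\begin{equation}
 \sum_{i,j}|M_{ij}-M'_{ij}|\le40KN\delta . \label{edit}
\end{equation}
It remains to compare the determinants.

In the first case $M'$ has only the eigenvalues $1$ and $-1/K$. Let
$\ell(z)=\ln(1+cz)$, and let $\ell_2$ be the quadratic polynomial which agrees with
$\ell$ at $z=1$ and is tangent to it at $z=-1/K$. On $[-1,1]$ we have
$\ell'''/6\ge c^3/[3(1+c)^3]>1/80$, so the error formula of Hermite interpolation gives
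\begin{equation}
 \ell_2(z)-\ell(z)\ge\tfrac1{80}(z+1/K)^2(1-z).
\end{equation}
The traces of $M$ and $M^2$ are the same for all $K$-regular graphs on $N$ nodes. Hence
$\tr\ell_2(M)=\tr\ell_2(M')=\tr\ell(M')$, and
\begin{equation}
 \ln\frac{\det(I+cM')}{\det(I+cM)}\ge\frac{N\delta_{\rm c}}{80}.
\end{equation}

In the second case the return probabilities of $M'$ are $0$ for odd $n$ and $q_2$ for
even $n$. For $M$ we have $q_n\ge0$ and $q_n\le q_2$, respectively. In the difference of
the two power series of $\ln\det$ all terms then have the same sign. Keeping $n=3,4$ and
using $c^3/3>c^4/4>1/80$, we get
\begin{equation}
 \ln\frac{\det(I+cM)}{\det(I+cM')}\ge\frac{N\delta_{\rm b}}{80}.
\end{equation}

By Eqs.~(\ref{lip}) and (\ref{edit}), the difference $f-f_{\rm c}$ in the first case,
and $f_{\rm b}-f$ in the second, is at least $(1/160-40C/K)\,\delta$. For large $K$ this
is at least $\delta/200$, which proves Eq.~(\ref{extremal}).

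\section{Conclusion}
We proved that the mean number of metastable states of a Gaussian Ising spin glass is
determined by the local structure of the graph, with an explicit exponential error bound
which holds for every graph. The expansion in the radius takes the place of the
extrapolated series of Ref.~\cite{wb}, and on bipartite graphs it gives upper and lower
bounds in turn. For regular graphs of large degree the topology can move $f$ only within
the interval $[f_{\rm c},f_{\rm b}]$, whose length is approximately $0.027/K$. Both ends
are attained, and inside the interval $f$ is fixed to order $1/K$ by the spectrum.

The local terms are orthant probabilities in a dimension of the order of the volume of a
ball, so their evaluation becomes expensive as $R$ grows. We have not computed $K_0$, and
our proof would give a large value. The extremal graphs are the same for $K=2$, and we
conjecture that this is so for every $K$, but the range $3\le K<K_0$ remains open.

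All our results concern $\ln\langle N_s\rangle$ for Gaussian couplings. It is natural to
ask whether they extend to other symmetric log-concave distributions, and whether
$\langle\ln N_s\rangle$ is local on arbitrary graphs as well.

\section*{Appendix A}
Here we derive the exact relations for the quantities (\ref{mG}). We call a pair
$(\mu,\Sigma)$ with positive definite $\Sigma$ a system. Fix $i$ and write
$v=\Sigma_{ii}$. In this appendix $\E$ is the mean conditioned on the positivity of all
components of $X$, and $p_i(y)$, $y\ge0$, is the conditional density of $X_i$. Shifting
$\mu_i$ is the same as moving the constraint on $X_i$, so
\begin{equation}
 m_i=p_i(0),\qquad G_{ii}=m_i^2+p_i'(0).
\end{equation}
Fixing $X_i=y$ in the Gaussian law leaves a system on the other nodes, which we mark by a
superscript:
\begin{align}
 \mu^{i,y}_j&=\mu_j+\Sigma_{ji}(y-\mu_i)/v,\nonumber\\
 \Sigma^{i,y}_{jl}&=\Sigma_{jl}-\Sigma_{ji}\Sigma_{il}/v . \label{schur}
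\end{align}
For $j\ne i$ the conditional density of $(X_i,X_j)$ at $(y,0)$ can be written in two ways,
\begin{equation}
 p_i(y)\,m_j^{i,y}=m_j\,p_i^{j,0}(y), \label{joint}
\end{equation}
and at $y=0$ it equals $m_im_j-G_{ij}$. Therefore
\begin{align}
 m_j&=\E\,m_j^{i,X_i},\qquad G_{ij}=m_i(m_j-m_j^{i,0}), \label{Gij}\\
 \frac{\partial m_j^{i,y}}{\partial y}&=-\frac1v\sum_{l\ne i}\Sigma_{il}G^{i,y}_{lj}.
 \label{dm}
\end{align}

The density $p_i(y)$ is proportional to $\exp[U^{i,y}-(y-\mu_i)^2/2v]$, so
\begin{equation}
 \frac{p_i'(y)}{p_i(y)}=\frac{a_i(y)-y}{v},\quad
 a_i(y)=\mu_i+\sum_{l\ne i}\Sigma_{il}m_l^{i,y}. \label{score}
\end{equation}
By Pr\'ekopa's theorem \cite{prekopa} the marginals of a log-concave function are
log-concave. Hence $U^{i,y}$ is concave in $y$ and $a_i(y)$ is non-increasing. Its mean is
\begin{equation}
 b_i=\E\,a_i(X_i)=\mu_i+\sum_{l\ne i}\Sigma_{il}m_l .
\end{equation}
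We claim that
\begin{equation}
 \lambda\big(a_i(0)/\sqrt v\big)\le\sqrt v\,m_i\le\lambda\big(b_i/\sqrt v\big).
 \label{twosided}
\end{equation}
The upper bound, which contains Eq.~(\ref{mf}), is close in spirit to the nonsymmetric
Gaussian correlation inequalities of Refs.~\cite{szarek,nakamura}, but it has a short
direct proof. By rescaling we may take $v=1$. For a real number $z$ the function
$\psi(y)=1/\lambda(z-y)$ is positive and decreasing, and $\psi'=-1-(z-y)\psi$. Integrating
$(p_i\psi)'$ over $y\ge0$ we find
\begin{equation}
 m_i/\lambda(z)=1-\E\big[(a_i(X_i)-z)\,\psi(X_i)\big].
\end{equation}
For $z=a_i(0)$ the mean on the right is non-positive. For $z=b_i$ it is the covariance of
two non-increasing functions of $X_i$, so it is non-negative. This proves
Eq.~(\ref{twosided}).

Integrating $p_i'$ itself gives $\E X_i=b_i+vm_i$. By Eq.~(\ref{twosided}),
\begin{equation}
 c_i\equiv\frac{m_i}{v}\,\E X_i=m_i\Big(m_i+\frac{b_i}v\Big)
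 \le\frac1v\,\chi\Big(\frac{b_i}{\sqrt v}\Big). \label{ci}
\end{equation}
Finally, Eqs.~(\ref{Gij}) and (\ref{score}) yield
\begin{align}
 a_i(0)-b_i&=-\frac1{m_i}\sum_{l\ne i}\Sigma_{il}G_{il}, \label{ab}\\
 G_{ii}&=c_i+m_i\,[a_i(0)-b_i]/v . \label{Gii}
\end{align}

\section*{Appendix B}
In this appendix we prove Eq.~(\ref{cavity}) for large $K$. We remove nodes one at a time,
in the manner of a self-avoiding walk recursion \cite{weitz}. Fix $M\in\mathcal M_K$ and
$0<g<1$. We say that a system on a subset $V$ of the nodes has defect at most $\eta$ if,
for all distinct $i,j\in V$,
\begin{gather}
 |\mu_i|\le\eta,\quad|\Sigma_{ii}-1|\le\eta,\quad|\Sigma_{ij}-gM_{ij}|\le\eta/K,
 \nonumber\\
 \sum_{l\ne i}|\Sigma_{il}-gM_{il}|\le\eta .
\end{gather}
The last sum runs over all $N$ nodes, with $\Sigma_{il}=0$ for $l\notin V$. The system of
Sec.~V has defect zero. If $\eta\le1/2$, Eq.~(\ref{schur}) shows that the system $(i,y)$
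has defect at most $\eta+6(1+y)/K$. Below $\eta_0>0$ is a small absolute constant, and $K$
is large compared with it.

(A) \emph{Crude bounds.} Let $\eta\le2\eta_0$ and $m_{\max}=\max_im_i$. The negative
entries in a row of $\Sigma$ have total modulus at most $\eta$, so
$b_i\ge-\eta(1+m_{\max})$. As $\chi<1$, Eq.~(\ref{twosided}) gives
\begin{equation}
 m_{\max}\le\frac{\sqrt{2/\pi}}{\sqrt{1-\eta}}+\frac{\eta(1+m_{\max})}{1-\eta},
\end{equation}
and hence $m_{\max}\le1$.

Now let $\eta\le\eta_0$. The bound just found applies also after one or two variables have
been fixed at zero. From Appendix A we get $-2\eta\le b_i\le2$, $|a_i(0)|\le2$,
$m_i\ge1/C$, and $|G_{ij}|\le C$ for all $i,j$. By Eq.~(\ref{score}) both $p_i(y)$ and
$p_i^{j,0}(y)$ are at most $Ce^{-y}$. Since $\chi(0)=2/\pi<3/4$, we can choose $\eta_0$ so
that $\chi\le3/4$ on $[-2\eta_0,\infty)$ and, by Eq.~(\ref{ci}),
\begin{equation}
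 c_i\sum_{l\ne i}|\Sigma_{il}|\le\frac34 . \label{contract}
\end{equation}

(B) \emph{The recursion.} For $i\ne j$, Eq.~(\ref{Gij}) reads
\begin{equation}
 G_{ij}=m_i\int_0^\infty p_i(y)\,(m_j^{i,y}-m_j^{i,0})\,\dd y .
\end{equation}
Let $Y=\sqrt K$. By Eq.~(\ref{joint}) and the tail bounds, the range $y>Y$ contributes
$O(e^{-Y})$. In the rest we use Eq.~(\ref{dm}) and obtain
\begin{equation}
 G_{ij}=-\int_0^Y\!\nu_i(y)\sum_{l\ne i}\Sigma_{il}G^{i,y}_{lj}\,\dd y+O(K^{-2}),
 \label{rec}
\end{equation}
where $\nu_i(y)=(m_i/v)\int_y^Yp_i(y')\,\dd y'$. This weight satisfies
$0\le\nu_i(y)\le Ce^{-y}$. Its integral is at most $c_i$ and equals $c_i+O(K^{-2})$. One
step of the recursion raises the defect by at most $\zeta=6(1+Y)/K$. The number
$n_*=\lfloor\eta_0/2\zeta\rfloor$ is of order $\sqrt K$, so $(3/4)^{n_*}=O(K^{-2})$.

(C) \emph{Size of $G_{ij}$.} Let $\Gamma(\eta)$ be the supremum of $|G_{ij}|$, $i\ne j$,
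over the systems of defect at most $\eta$. The term $l=j$ in Eq.~(\ref{rec}) is $O(1/K)$.
For $\eta+\zeta\le\eta_0$, Eq.~(\ref{contract}) therefore gives
$\Gamma(\eta)\le\frac34\Gamma(\eta+\zeta)+C/K$. After $n_*$ iterations we find
\begin{equation}
 \Gamma(\eta_0/2)=O(1/K).
\end{equation}

(D) \emph{One-site quantities.} Let $\eta\le\eta_0/2$. By Eq.~(\ref{ab}) we now have
$a_i(0)-b_i=O(1/K)$, so Eq.~(\ref{twosided}) gives $m_i=\lambda(b_i)+O(\eta+1/K)$. Also
\begin{equation}
 b_i=g\bar m+g\sum_{l\in V}M_{il}(m_l-\bar m)+O(\eta).
\end{equation}
We subtract $\bar m=\lambda(g\bar m)$ and use $\chi\le3/4$ to get
$\max_i|m_i-\bar m|\le\frac34\max_i|m_i-\bar m|+O(\eta+1/K)$. With Eqs.~(\ref{ci}),
(\ref{Gii}) and the identity $\bar c=\bar m(\bar m+g\bar m)$, it follows that
\begin{equation}
 m_i-\bar m,\quad c_i-\bar c,\quad G_{ii}-\bar c\ =\ O(\eta+1/K). \label{onesite}
\end{equation}
For $\eta=0$ this proves the first part of Eq.~(\ref{cavity}).

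(E) \emph{Comparison with $\bar G$.} The entries of $M^n$, $n\ge1$, are at most $1/K$, and
$\bar c\le2/\pi$. Hence the matrix in Eq.~(\ref{bars}) obeys
$\bar G_{ij}=\bar c\,\delta_{ij}+O(1/K)$. For $i\ne j$ it satisfies
\begin{equation}
 \bar G_{ij}=-\bar c\sum_lgM_{il}\bar G_{lj}. \label{recbar}
\end{equation}
Let $\eta+\zeta\le\eta_0/2$, put $D=G-\bar G$, and subtract Eq.~(\ref{recbar}) from
Eq.~(\ref{rec}). Three errors arise. Replacing $gM_{il}$ by $\Sigma_{il}$ in
Eq.~(\ref{recbar}) costs $O(\eta/K)$, as one sees by treating $l=j$ and $l\ne j$
separately. Replacing $\bar c$ by $\int\nu_i$ costs $O(\eta/K+K^{-2})$, since the sum is
$O(1/K)$. The term $\Sigma_{ij}D^{i,y}_{jj}$ is $O(\eta/K+(1+y)K^{-2})$ by
Eq.~(\ref{onesite}). Thus, with an absolute constant $C_1$,
\begin{align}
 |D_{ij}|\le{}&\int_0^Y\!\nu_i(y)\sum_{l\ne i,j}|\Sigma_{il}|\,|D^{i,y}_{lj}|\,\dd y
 \nonumber\\ &+C_1\big(\eta/K+K^{-2}\big). \label{recD}
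\end{align}
We show by induction on $n\le n_*$ that every system of defect at most
$\eta\le\eta_0/2-n\zeta$ satisfies, for $i\ne j$,
\begin{equation}
 |D_{ij}|\le\frac{4C_1\eta}{K}+\frac{C_2}{K^2}+C_3\Big(\frac34\Big)^n . \label{induct}
\end{equation}
For $n=0$ this holds with $C_3$ taken from the crude bounds. For the step, insert
Eq.~(\ref{induct}) for $n-1$, with the defect $\eta+6(1+y)/K$, into Eq.~(\ref{recD}). We use
Eq.~(\ref{contract}) and an absolute bound $C_4$ on
$\sum_{l\ne i}|\Sigma_{il}|\int(1+y)\nu_i\,\dd y$. The result is Eq.~(\ref{induct}) for $n$
if we choose $C_2=4C_1(1+24C_4)$. Taking $n=n_*$ and $\eta=0$ proves the second part of
Eq.~(\ref{cavity}).

\section*{Appendix C}
Here we prove Eq.~(\ref{edit}). We split the nodes into blocks by a random ordering, an idea
familiar from min-hashing and correlation clustering \cite{broder,ailon}, and then complete
the blocks.

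For complete graphs, let $\mathcal N_i$ consist of $i$ and its neighbors. Order the nodes at
random and assign $i$ to the block labeled by the first node of $\mathcal N_i$. A block has
at most $L=K+1$ nodes. Call a link bad if its ends are in different blocks. The link $ij$ can
be bad only if the first node of $\mathcal N_i\cup\mathcal N_j$ lies in the symmetric
difference of the two sets. The mean number of bad links is therefore at most $1/(K+1)$ times
\begin{equation}
 \sum_{{\rm links}\ ij}|\mathcal N_i\triangle\mathcal N_j|
 =\tr\big[(\A+I)(KI-\A)(\A+I)\big],
\end{equation}
and the trace equals $K^3N\delta_{\rm c}$.

For complete bipartite graphs, let $\mathcal L_i$ be the set of links with an end adjacent to
$i$. It has at least $K^2/2$ elements. Order the links at random. Node $i$ takes the first
link of $\mathcal L_i$ as its block, and an end of this link adjacent to $i$ as its side. Each
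side has at most $K$ nodes, so a block has at most $L=2K$. Call a link bad unless its ends lie
on opposite sides of one block. The link $ij$ is not bad if the first element of
$\mathcal L_i\cup\mathcal L_j$ has one end adjacent to $i$ but not to $j$, and the other
adjacent to $j$ but not to $i$. The elements without this property are of two kinds. There are
at most $[(\A^3)_{ii}+(\A^3)_{jj}]/2$ with both ends adjacent to $i$ or both adjacent to $j$.
Every other one is the second step of a walk from $i$ which does not end next to $j$, or the
same with $i$ and $j$ exchanged, and there are at most $2[K^2-(\A^3)_{ij}]$ of these. We divide
by $K^2/2$ and sum over the links $ij$. The mean number of bad links is then at most
\begin{equation}
 K^2N\,[q_3+2(q_2-q_4)].
\end{equation}

In both cases we can thus fix an ordering with $B\le2K^2N\delta$ bad links. A block of $n$ nodes
contains at least $Kn(L-n)/L$ ends of bad links. In the first case this is because each node
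has at least $L-n$ bad links. In the second, with sides $n_1+n_2=n$, the number is at least
$Kn-2n_1n_2\ge n(L-n)/2$. Since $n(L-n)/L\ge\frac12\min(n,L-n)$, we obtain
\begin{equation}
 \sum_{\rm blocks}\min(n,L-n)\le4B/K .
\end{equation}
Keep the $N/L$ largest blocks and move all other nodes into their vacant places. If every kept
block has $n\ge L/2$, the number of moved nodes is the sum of $L-n$ over the kept blocks.
Otherwise every discarded block has $n<L/2$, and the number is the sum of $n$ over those. Either
way at most $4B/K$ nodes are moved.

Now turn each full block into a complete or a complete bipartite graph. A link of the original
graph is lost only if it is bad or touches a moved node, so at most $5B$ links are lost. Equally
many are added, because both graphs are $K$-regular. Hence
$\sum_{i,j}|M_{ij}-M'_{ij}|\le20B/K$, which gives Eq.~(\ref{edit}). In particular, $\delta=0$
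implies $M=M'$.

\begin{thebibliography}{99}
\bibitem{tanaka} F. Tanaka and S. F. Edwards, J. Phys. F {\bf 10}, 2769 (1980).
\bibitem{bray} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L469 (1980).
\bibitem{dedominicis} C. De Dominicis, M. Gabay, T. Garel and H. Orland, J. Physique {\bf 41}, 923 (1980).
\bibitem{li} T. Li, Phys. Rev. B {\bf 24}, 6579 (1981).
\bibitem{derrida} B. Derrida and E. Gardner, J. Physique {\bf 47}, 959 (1986).
\bibitem{dean} D. S. Dean, Eur. Phys. J. B {\bf 15}, 493 (2000).
\bibitem{bray81} A. J. Bray and M. A. Moore, J. Phys. C {\bf 14}, 1313 (1981).
\bibitem{addario} L. Addario-Berry, L. Devroye, G. Lugosi and R. I. Oliveira, J. Math. Phys. {\bf 60}, 043301 (2019).
\bibitem{mckenna} B. McKenna and Q. Wu, arXiv:2611.08374.
\bibitem{dandi} Y. Dandi, D. Gamarnik and L. Zdeborov\'a, arXiv:2305.03591.
\bibitem{wb} B. Waclaw and Z. Burda, arXiv:0801.1224.
\bibitem{schnabel} S. Schnabel and W. Janke, arXiv:1802.04514.
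\bibitem{sampford} M. R. Sampford, Ann. Math. Statist. {\bf 24}, 130 (1953).
\bibitem{gamarnik} D. Gamarnik and D. Katz, J. Stat. Phys. {\bf 137}, 205 (2009).
\bibitem{helffer} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994).
\bibitem{funaki} T. Funaki and H. Spohn, Commun. Math. Phys. {\bf 185}, 1 (1997).
\bibitem{chengu} Z. Chen and Y. Gu, arXiv:2304.14289.
\bibitem{bs} I. Benjamini and O. Schramm, Electron. J. Probab. {\bf 6}, no. 23 (2001).
\bibitem{plackett} R. L. Plackett, Biometrika {\bf 41}, 351 (1954).
\bibitem{zhao} Y. Zhao, Amer. Math. Monthly {\bf 124}, 827 (2017).
\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{szarek} S. J. Szarek and E. Werner, J. Multivariate Anal. {\bf 68}, 193 (1999).
\bibitem{nakamura} S. Nakamura and H. Tsuji, arXiv:2504.04337.
\bibitem{weitz} D. Weitz, in {\it Proc. 38th ACM Symposium on Theory of Computing} (2006), p. 140.
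\bibitem{broder} A. Z. Broder, in {\it Proc. Compression and Complexity of Sequences} (1997), p. 21.
\bibitem{ailon} N. Ailon, M. Charikar and A. Newman, J. ACM {\bf 55}, no. 5, art. 23 (2008).
\end{thebibliography}

\end{document}
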